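\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CE{{\mathcal E}}
\def\CO{{\mathcal O}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\res}{res}

\title[Convergence and divergence of the resonance expansion]{Convergence and divergence of the resonance expansion for the wave equation in the De~Sitter--Schwarzschild metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, after an explicit and optimal time, the cut-off wave propagator of the De Sitter--Schwarzschild metric equals the sum of its resonance series, with no remainder. The series is summed in each spherical harmonic, with brackets. The brackets can be removed if $9\Lambda M^2<1/2$ and for almost every larger value, but not for a residual set of larger values. We also find the optimal loss of angular derivatives in the truncated expansion, and we show that the remainder tends to zero, uniformly in the angular momentum, for data analytic in the angles.
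\end{abstract}

\maketitle

\section{Introduction}

The late behavior of waves outside a black hole with positive cosmological constant is governed by resonances, also called quasinormal modes. For the De Sitter--Schwarzschild metric, the resonances in strips were located by S\'a Barreto--Zworski \cite{SZ}. Bony and H\"afner \cite[Theorem 1.3]{BH} then expanded the cut-off propagator over the resonances with damping rate less than a given $\mu$. Their error is $\CO(e^{-\mu t})$, and it costs an unspecified number of angular derivatives. Decay up to the horizons and expansions for rotating black holes were obtained by Melrose--S\'a Barreto--Vasy \cite{MSV}, Dyatlov \cite{Dy}, Vasy \cite{Va} and Petersen--Vasy \cite{PV}. See also Hintz \cite{Hi} for mode stability in the whole subextremal range.

Like those of Lax--Phillips \cite{LP} in the Euclidean space, all these expansions are asymptotic: $\mu$ is fixed and $t\to+\infty$. They do not say whether the sum over \emph{all} resonances converges at a given time. Beyer \cite{Be} proved such a convergence for the explicitly solvable P\"oschl--Teller potential. For the De Sitter--Schwarzschild metric, the results on deep resonances that we know of are the counting bound of J\'ez\'equel \cite{Je}, the description in a small sector by Hitrik--Zworski \cite{HZ}, and the Poisson formula of Oltman--Pineau \cite{OP}. They concern the resonances themselves, and not the residues of the resolvent.

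More has been predicted in physics. The monodromy method of Motl--Neitzke \cite{MN} led Cardoso--Nat\'ario--Schiappa \cite{CNS} to an asymptotic equation for the highly damped modes. The region of convergence of the mode sum at fixed angular momentum has been studied by asymptotic and numerical arguments, for several black holes, in \cite{An,ACW,AW,CKB}. In particular, Arnaudo--Withers \cite{AW} relate it, in the Schwarzschild case, to null rays reflected at the singularity $r=0$. The time $T_\chi$ below is the analogue of their threshold. The purpose of this paper is to prove the convergence, to show its limits, and to control it uniformly in the angular momentum.

Let $M>0$ and $0<9\Lambda M^2<1$. The metric is
\[
f\,dt^2-f^{-1}dr^2-r^2|d\omega|^2,\qquad f=1-\frac{2M}{r}-\frac{\Lambda r^2}{3},
\]
on $\R_t\times\,]r_-,r_+[\,\times{\mathbb S}^2_\omega$, where $r_{\rm n}<0<r_-<r_+$ are the zeros of $f$. We set
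\[
\kappa_\bullet=\tfrac12|f'(r_\bullet)|,\qquad \beta_\pm=\frac{\pi}{\kappa_\pm},\qquad \nu=\frac{(1-9\Lambda M^2)^{1/2}}{3\sqrt3\,M}.
\]
The residues of $1/f$ add up to zero, so that $\kappa_+^{-1}=\kappa_-^{-1}+\kappa_{\rm n}^{-1}$. The additive constant in the Regge--Wheeler coordinate, $x'(r)=1/f$, matters here. We take
\begin{equation}\label{x}
x=\frac1{2\kappa_-}\ln\Big(\frac r{r_-}-1\Big)-\frac1{2\kappa_+}\ln\Big(1-\frac r{r_+}\Big)+\frac1{2\kappa_{\rm n}}\ln\Big(1-\frac r{r_{\rm n}}\Big),
\end{equation}
whose continuation satisfies $\re x=0$ at $r=0$. After multiplication of the unknown by $r$, the wave equation on the spherical harmonics of degree $\ell$ is $(\partial_t^2+P_\ell)\phi=0$, with
\[
P_\ell=-\partial_x^2+k^2V+W\geq0,\qquad V=\frac f{r^2},\quad W=\frac{ff'}r,\quad k=\sqrt{\ell(\ell+1)}.
\]
The only critical point of $V$ is $x_0=x(3M)$, where $V(x_0)=\nu^2$ and $V''(x_0)=-2\nu^4$.

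Let $U(t)$ be the propagator acting on $(\phi,\partial_t\phi)$, let $\CE=H^1(\R\times{\mathbb S}^2)\times L^2(\R\times{\mathbb S}^2)$, and let $\Pi_\ell$ be the projector on the harmonics of degree $\ell$. We fix a real function $\chi\in C_0^\infty(\R)$, $\chi\not\equiv0$, and put
\[
d=\max\{|x|;\ x\in\supp\chi\},\qquad T_\chi=2d .
\]
For operators with $\chi$ on both sides, the norm on $\CE$ is equivalent to the norm on the space $\CE^{\rm mod}$ of \cite{BH}.

We use the spectral parameter $s=i\lambda$, so that $\re s=-\im\lambda$ is the damping rate. The resolvent $R_\ell(s)=(P_\ell+s^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $\re s<0$ to $\C$. Its poles are the resonances of $P_\ell$. The term associated with a resonance $z$, and the remainder at depth $\mu$, are
\begin{align*}
Z_{\ell,z}(t)&=-\res_{s=z}\ e^{-st}\chi R_\ell(s)\chi\begin{pmatrix}-s&1\\ s^2&-s\end{pmatrix}\Pi_\ell,\\
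E_{\ell,\mu}(t)&=\chi U(t)\chi\Pi_\ell-\sum_{\re z<\mu}Z_{\ell,z}(t).
\end{align*}
The last sum is finite, and $\sum_\ell E_{\ell,\mu}(t)$ is the error term of \cite[Theorem 1.3 (i)]{BH}. Our first result removes this term.

\begin{theorem}\label{T1}
There are numbers $\mu_0=-1$ and $\mu_n\in[n,n+\frac12]$, $n\geq1$, depending only on $M$ and $\Lambda$, such that the following holds with
\[
B_{\ell,n}(t)=\sum_{\mu_{n-1}\leq\re z<\mu_n}Z_{\ell,z}(t).
\]

$(i)$ For all $\ell\geq0$ and $t\geq0$,
\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac1n\ln\|B_{\ell,n}(t)\|=T_\chi-t .
\end{equation}
Thus $\sum_nB_{\ell,n}(t)$ converges absolutely if $t>T_\chi$ and diverges if $t<T_\chi$. For $t>T_\chi$ and every $u\in\CE$, we have in $\CE$
\begin{equation}\label{full}
\chi U(t)\chi u=\sum_{\ell\geq0}\Big(\sum_{n\geq1}B_{\ell,n}(t)u\Big).
\end{equation}

$(ii)$ For every value of $9\Lambda M^2$ in $]0,\frac12[$, and for almost every value in $]\frac12,1[$, the brackets can be removed: $\sum_z\|Z_{\ell,z}(t)\|<\infty$ for all $\ell$, all $\chi$ and all $t>T_\chi$.

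$(iii)$ For $9\Lambda M^2$ in a dense $G_\delta$ subset of $]\frac12,1[$, we have $\sup_z\|Z_{\ell,z}(t)\|=\infty$ for all $\ell$, all $\chi$ and all $t\geq0$.
\end{theorem}

No derivative is lost in \eqref{full}, because the sum over $\ell$ is taken last. The second result describes what happens when the resonances of all the harmonics are ordered by their damping rate. For $\sigma>0$, let $t_\sigma=\nu^{-1}\ln(1+\sigma^{-1})$.

\begin{theorem}\label{T2}
$(i)$ Let $0<\mu\notin\nu(\N_0+\frac12)$ be such that no resonance has real part $\mu$. Then, for $t\geq0$,
\begin{equation}\label{loss}
\Big\|\sum_\ell E_{\ell,\mu}(t)u\Big\|_\CE\lesssim e^{-\mu t}\big\|\<-\Delta_\omega\>^{\frac{\mu}{2\nu}}u\big\|_\CE .
\end{equation}
This loss is optimal: $\sup_{t\geq0}e^{\mu t}\|E_{\ell,\mu}(t)\|\asymp\ell^{\mu/\nu}$ as $\ell\to\infty$.

Moreover, there is $C>0$, depending only on $M,\Lambda,\chi$, with the following two properties.

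$(ii)$ For every $\mu\geq1$, one can choose numbers $\mu(\ell)\in[\mu,2\mu]$ such that, for all $\sigma>0$ and $t\geq t_\sigma+C$,
\begin{equation}\label{ana}
\Big\|\sum_\ell E_{\ell,\mu(\ell)}(t)u\Big\|_\CE\leq e^{-\mu(t-t_\sigma-C)}\big\|e^{\sigma\sqrt{-\Delta_\omega}}u\big\|_\CE .
\end{equation}

$(iii)$ If $0\leq t\leq t_\sigma-C$, then, for any choice of the $\mu(\ell)\in[\mu,2\mu]$,
\[
\sup_{\ell}\ \sup_{t\leq t'\leq t+1}\big\|E_{\ell,\mu(\ell)}(t')e^{-\sigma\sqrt{-\Delta_\omega}}\big\|\longrightarrow\infty\qquad\text{as }\mu\to\infty .
\]
\end{theorem}

\begin{remark}\rm
a) For small $\mu$, only the zero resonance is subtracted in \eqref{loss}. So, for small $\varepsilon$, the weight $\<-\Delta_\omega\>^\varepsilon$ gives exactly the rate $e^{-2\nu\varepsilon t}$ in the exponential decay proved in \cite{BH}.

b) Letting $\mu\to\infty$ in \eqref{ana} gives the convergence at late times for data analytic in $\omega$. Smoothness is not enough. Indeed, by $(iii)$ and the Banach--Steinhaus theorem, a generic $u$ in the Fr\'echet space $\bigcap_N\<-\Delta_\omega\>^{-N}\CE$ has remainders which are unbounded on every time interval $[n,n+1]$.
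\end{remark}

\begin{remark}\rm
We do not treat the borderline time $t=T_\chi$, nor the removal of the brackets for $9\Lambda M^2=\frac12$. We do not know whether $\mu(\ell)$ can be taken independent of $\ell$ in \eqref{ana}.
\end{remark}

Both theorems follow from estimates on $R_\ell(s)$ in the half-plane $\re s\geq0$. These are proved in Section \ref{S2} and applied in Section \ref{S3}.

\section{Estimates for the cut-off resolvent}\label{S2}

We write $s=\mu+i\tau$ and $[u_1,u_2]=u_1u_2'-u_1'u_2$. For $\pm\re x$ large, $V$ and $W$ are holomorphic functions of $e^{\mp2\kappa_\pm x}$ which vanish at $0$. The equation
\begin{equation}\label{ode}
u''=(Q+W)u,\qquad Q=s^2+k^2V,
\end{equation}
therefore has the Jost solutions
\begin{equation}\label{jost}
e_\pm(x,s)=e^{\pm sx}\Big(1+\sum_{n\geq1}c_n^\pm(s)e^{\mp2n\kappa_\pm x}\Big),\qquad g_\pm(x,s)=e_\pm(x,-s).
\end{equation}
The poles of $e_\pm$ are simple and lie in $\{\kappa_\pm n;\ n\geq1\}$, see Lemma \ref{Lapriori}. We put
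\[
a=\beta_-s,\qquad b=\beta_+s,\qquad \widetilde e_-=e_-\sin a,\qquad \widetilde e_+=e_+\sin b,\qquad D(s)=\frac{[\widetilde e_+,\widetilde e_-]}s .
\]
The kernel of the resolvent is symmetric, and
\begin{equation}\label{green}
R_\ell(s;x,x')=\frac{\widetilde e_+(x,s)\,\widetilde e_-(x',s)}{sD(s)}\qquad\text{for }x\geq x'.
\end{equation}
Let $A_z$ be the residue of $R_\ell$ at a simple pole $z$. We denote by $\|\cdot\|_X$ the norm of functions and operators on $L^2(-X,X)$, and we define
\begin{gather*}
K_\ell(\mu,X)=\sup_{\re s=\mu}(1+\ell+|s|)\|R_\ell(s)\|_X,\\
F(s)=\cos(b+a)+3\cos(b-a),\qquad \beta=\beta_++\beta_- .
\end{gather*}

\begin{theorem}\label{TR}
i) Fix $\ell$. For $\re s\geq0$ and $|s|$ large, locally uniformly in $(M,\Lambda)$,
\begin{align}
\widetilde e_-&=\big(\sin a+\CO(|s|^{-\frac12}e^{\beta_-|\tau|})\big)g_++\big(1+\CO(|s|^{-\frac12})\big)g_-,\label{em}\\
\widetilde e_+&=\big(\sin b+\CO(|s|^{-\frac12}e^{\beta_+|\tau|})\big)g_-+\big(2\cos(b-a)+\CO(|s|^{-\frac12}e^{\beta_+|\tau|})\big)g_+,\label{ep}\\
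D(s)&=F(s)+\CO(|s|^{-\frac12}e^{\beta|\tau|}).\label{DF}
\end{align}

ii) There are $\varepsilon,C>0$ such that, for $\ell\geq1/\varepsilon$, the resonances of $P_\ell$ in $\re s\leq2\varepsilon\ell$ are simple poles $z_j,\overline{z_j}$, $j=0,1,\dots$, with
\begin{gather}
z_j=i\nu k+\nu(j+\tfrac12)+\CO(\<j\>^2/\ell),\qquad \nu/2\leq\re(z_{j+1}-z_j)\leq2\nu,\label{zj}\\
\|\chi A_{z_j}\chi\|\geq e^{-C\<j\>}\,\ell^{-1}\big(\ell/\<j\>\big)^{\re z_j/\nu}.\label{reslow}
\end{gather}
If $0<\mu\leq\varepsilon\ell$ is at distance at least $\eta>0$ from $0$ and from the $\re z_j$, then
\begin{equation}\label{Kup}
K_\ell(\mu,d+1)\leq C_\eta\,e^{C\mu}\big(\ell/\<\mu\>\big)^{\mu/\nu}.
\end{equation}

iii) There is $C>0$ such that, for all $\ell$ and all $\mu\geq\max(1,\varepsilon\ell/2)$, some $\mu'\in[\mu,2\mu]$ satisfies $K_\ell(\mu',d+1)\leq e^{C\mu}$.
\end{theorem}

The equation $F=0$ is the one found formally in \cite{CNS}. As in \cite{MN,CNS}, part {\it i)} comes from Bessel asymptotics at $r=0$ and from monodromy. We follow only solutions that decay along the curves $\im x={\rm const}$, which gives error bounds uniform in $\arg s$.

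In part {\it ii)}, the location of the resonances near $i\nu k$ is known in a more precise form \cite{SZ,HZ}. For bounded $j$, scattering and residues at a barrier top were studied by Ramond \cite{Ra} and by Bony--Fujii\'e--Ramond--Zerzeri \cite{BFRZ}. Here we need bounds which stay sharp up to $j\asymp\ell$. We divide the frequencies into zones as in \cite{BH}. Part {\it iii)} is a minimum modulus argument.

\subsection{Preliminary estimates}

Let $w(s)=[e_+,e_-]$ and $v(s)=[e_+,g_-]$. Since $[g_+,e_+]=[e_-,g_-]=2s$, we have
\begin{gather}
2s\,e_+=v(s)e_--w(s)g_-,\qquad 2s\,e_-=v(-s)e_+-w(s)g_+,\label{conn}\\
w(s)w(-s)=v(s)v(-s)-4s^2.\label{unit}
\end{gather}
All these functions are real for real $s$ and $x$. Hence $|w|^2=|v|^2+4|s|^2$ on $i\R$. For fixed $\ell$ and $\re s\geq0$, the usual Volterra equation gives, uniformly in $x\in\R$ as $|s|\to\infty$,
\begin{equation}\label{g}
g_\pm=e^{\mp sx}\big(1+\CO(|s|^{-1})\big),\qquad g_\pm'=\mp se^{\mp sx}\big(1+\CO(|s|^{-1})\big).
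\end{equation}
Thus $w(-s)=[g_+,g_-]=2s+\CO(1)$. Since $P_\ell\geq0$, $w(-s)$ does not vanish for $\re s>0$. The maximum principle for $2s/w(-s)$ yields
\begin{equation}\label{wlow}
|w(-s)|\geq2|s|\qquad\text{for }\re s\geq0\text{ and all }\ell.
\end{equation}

\begin{lemma}\label{Lapriori}
The functions $\widetilde e_\pm$ are entire in $s$. For $x$ in a compact subset of $\R$,
\[
|\widetilde e_\pm|+|\widetilde e_\pm{}'|\leq e^{C(1+\ell+|s|)}.
\]
They extend holomorphically, with the same bound, to $(M,\Lambda)$ in a small complex neighborhood of a given value.
\end{lemma}

\begin{proof}
Consider $e_+$ and drop the index $+$. We have $k^2V+W=\sum_{m\geq1}V_me^{-2m\kappa x}$, with $\sum|V_m|\delta^m\leq C\<\ell\>^2$ for some $\delta>0$. The coefficients in \eqref{jost} are determined by $c_0=1$ and
\[
4\kappa n(\kappa n-s)c_n=\sum_{m=1}^nV_mc_{n-m}.
\]
If $\dist(s/\kappa,\Z)\geq1/4$, an induction gives
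\[
\sup_n|c_n|\delta^n\leq\prod_{n\geq1}\max\Big(1,\frac{C\<\ell\>}n\Big)\max\Big(1,\frac{C\<\ell\>}{|n-s/\kappa|}\Big)\leq e^{C'\<\ell\>},
\]
because $\prod_{n\geq1}\max(1,y/n)\leq e^y$. This proves the bound for such $s$ at a fixed large $x$. Gronwall's inequality extends it to compact sets of $x$. Near a point $s=\kappa n$, only one denominator is small, so the pole is at most simple and is removed by the sine. The maximum principle then covers the remaining $s$. The same argument applies to nearby complex parameters.
\end{proof}

We will use two classical tools. The first is the two-constants theorem, in the spirit of the semiclassical maximum principle of \cite{TZ}.

\smallskip
\noindent(MP) {\sl Let $H$ be subharmonic near a closed half-disc of radius $L$. Assume that $H\leq C_1$ on the diameter and $H\leq C_2L$ everywhere, with $C_1,C_2\geq0$. Then $H\leq C_1+CC_2\dist(\cdot,\text{diameter})$ in the concentric half-disc of radius $L/2$, with $C$ absolute.}
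\smallskip

The second is the Liouville--Green approximation \cite[Chapter 6, Theorem 11.1]{Ol}.

\smallskip
\noindent(LG) {\sl Let $\re\int Q^{1/2}dx$ be monotone along a piecewise smooth path, possibly infinite. Assume that on this path $|Q|\asymp L^2$, $Q'=\CO(L^2)$ and
\[
\int\big(|Q^{-1/4}(Q^{-1/4})''|+|WQ^{-1/2}|\big)|dx|=\CO(L^{-1}).
\]
Then, for $L$ large, \eqref{ode} has two solutions which satisfy, on the whole path,
\[
u_\pm=Q^{-1/4}e^{\pm\int Q^{1/2}}(1+\CO(L^{-1})),\qquad u_\pm'=\pm Q^{1/2}u_\pm(1+\CO(L^{-1})).
\]}

Our paths will be independent of $s$ and $\ell$, and $V,W$ will decay exponentially at their infinite ends. With $L=k+|s|$, it is then enough to check the monotonicity and the bound $|Q|\gtrsim L^2$. If the path comes from $\re x=+\infty$ in a direction in which $e^{sx}$ decays, the uniqueness of the decaying solution gives
\begin{equation}\label{LG}
e_+(x,s)=(Q/s^2)^{-1/4}\exp\Big(sx+\int_{\infty}^x(Q^{1/2}-s)\Big)\big(1+\CO(L^{-1})\big),
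\end{equation}
where $Q^{1/2}\to s$ at infinity. The same formula holds for $g_-$ on such a path coming from $\re x=-\infty$. Changing $s$ into $-s$ gives the formulas for $g_+$ and $e_-$.

\subsection{Estimate for $\ell$ fixed}

Here we prove part {\it i)} of Theorem \ref{TR}. The symbol $[1]$ stands for any number of the form $1+\CO(|s|^{-1/2})$.

\smallskip\noindent{\it $\bullet$ The complex $r$-plane.}
For $\phi=u/r$, equation \eqref{ode} reads
\[
\partial_r(r^2f\partial_r\phi)=(k^2+s^2r^2/f)\phi .
\]
Its singular points are $r_{\rm n},0,r_-,r_+,\infty$. At $r=0$, both exponents are $0$. In the variable $\xi=1/r$, we have $V=-\Lambda/3+\xi^2-2M\xi^3$ and
\[
\partial_\xi^2\phi+\Big(\frac{\partial_\xi V}V-\frac2\xi\Big)\partial_\xi\phi=\Big(\frac{k^2}V+\frac{s^2}{V^2}\Big)\phi .
\]
The exponents at $\xi=0$ are $0$ and $3$. In a power series solution the coefficient of $\xi$ vanishes. As $V$ has no linear term, the compatibility condition for the coefficient of $\xi^3$ is then satisfied. So all solutions are single valued near $r=\infty$.

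Continue \eqref{x} to $\im r>0$. This is a Schwarz--Christoffel map. On the real axis, $\im x$ equals $0$ on $]r_-,r_+[$, $\beta_-/2$ on $]r_{\rm n},r_-[$, and $\beta_+/2$ outside $[r_{\rm n},r_+]$. The image is the strip $0<\im x<\beta_+/2$, slit along $i\beta_-/2+\,]-\infty,0]$, and the tip of the slit corresponds to $r=0$. Hence, for $\theta=0,\frac\pi2,\pi$, there is a curve leaving $r=0$ in the direction $e^{i\theta}$ and ending at $r_-,r_+,r_{\rm n}$ respectively, on which
\[
x=i\beta_-/2-e^{2i\theta}y,\qquad 0<y<\infty .
\]
Near $r=0$, we have $y=e^{-2i\theta}r^2(1+\CO(r))/4M$ and $k^2V+W=-4M^2r^{-4}(1+\CO(r))$. On each of the three curves, \eqref{ode} thus becomes
\[
\partial_y^2u=\Big(s^2-\frac1{4y^2}+q(y)\Big)u,\qquad |q(y)|\leq Cy^{-3/2}\quad\text{for all }y>0 .
\]

\smallskip\noindent{\it $\bullet$ Matching at $r=0$.}
Let $h_\theta$ be the solution equivalent to $e^{-sy}$ as $y\to\infty$. We construct it in the form $h_\theta=(2sy/\pi)^{1/2}(A(y)K_0(sy)+B(y)I_0(sy))$, where $I_0,K_0$ are the modified Bessel functions and
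\begin{align*}
A(y)&=1+\Big(\frac\pi{2s}\Big)^{\frac12}\int_y^\infty\sqrt{y'}\,I_0(sy')\,qh_\theta\,dy',\\
B(y)&=-\Big(\frac\pi{2s}\Big)^{\frac12}\int_y^\infty\sqrt{y'}\,K_0(sy')\,qh_\theta\,dy' .
\end{align*}
For $\re z\geq0$, we have $|I_0(z)|\lesssim\<z\>^{-1/2}e^{\re z}$ and $|K_0(z)|\lesssim\<z\>^{-1/2}l(z)e^{-\re z}$, with $l(z)=1+\max(0,-\ln|z|)$. In the space of functions bounded by a multiple of $|sy|^{1/2}\<sy\>^{-1/2}l(sy)e^{-\mu y}$, the operator of this Volterra equation has norm at most
\[
C\int_0^\infty y\<sy\>^{-1}l(sy)^2|q(y)|\,dy=\CO(|s|^{-1/2}).
\]
So the equation is solvable, and the same integral bounds $A-1$ and $B$. For fixed $s$, $A$ and $B$ converge as $y\to0$, at the rate $\CO(y^{1/2}\ln^2y)$. We now use $K_0(z)=-\ln(z/2)-\gamma_E+o(1)$, where $\gamma_E$ is Euler's constant. As $r\to0$ along the curve,
\[
e^{i\theta}h_\theta=-\Big(\frac{2s}{\pi M}\Big)^{\frac12}A(0)\,r\Big(\ln r+\frac12\ln\frac s{8M}+\frac{\gamma_E}2-i\theta-\frac{B(0)}{2A(0)}+o(1)\Big).
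\]
Let $u_0$ be the solution which is holomorphic at $r=0$ and equivalent to $-(2s/\pi M)^{1/2}r$. Then there is a solution $u_1$ in the upper half-plane, independent of $\theta$, such that
\[
e^{i\theta}h_\theta=[1]\Big(u_1+\big(-i\theta+\CO(|s|^{-1/2})\big)u_0\Big).
\]
We put $p=-\pi u_0/2$ and eliminate $u_1$. This gives
\begin{equation}\label{three}
p=i[1]h_0+[1]h_{\pi/2},\qquad h_\pi=[1]h_0-2i[1]h_{\pi/2}.
\end{equation}

The behavior at $r_\mp$ shows that $h_0=e^{-ia/2}g_-$ and $h_{\pi/2}=e^{ia/2}g_+$. Let $g_{\rm n}$ be the solution on $]-\infty,r_{\rm n}[$ equivalent to $e^{s\re x}$ at $r_{\rm n}$. Its continuation to the upper half-plane is $e^{-i(b-a)/2}h_\pi$. The whole argument can be repeated in the lower half-plane, with the same $s$, $p$ and $g_{\rm n}$, and with $-i$ in place of $i$. Denote by $p^{(\pm)}$ and $g_{\rm n}^{(\pm)}$ the continuations to $]r_-,r_+[$ through $\pm\im r>0$. Then \eqref{three} becomes
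\begin{equation}\label{updown}
\begin{aligned}
p^{(\pm)}&=[1]e^{\pm ia/2}g_+\pm i[1]e^{\mp ia/2}g_-,\\
g_{\rm n}^{(\pm)}&=e^{\mp ib/2}\big([1]g_-\mp2i[1]e^{\pm ia}g_+\big).
\end{aligned}
\end{equation}

\smallskip\noindent{\it $\bullet$ Monodromy at the horizons.}
By continuity, we may assume $\sin a\sin b\neq0$. The two continuations of $p$ agree on $]0,r_-[$. Those of $g_{\rm n}$ agree on $]r_+,\infty[$, since there is no monodromy at infinity. We decompose them on these intervals in the Frobenius bases at $r_-$ and $r_+$. As $\im x=\pm\beta_-/2$ on the first interval and $\im x=\pm\beta_+/2$ on the second, we obtain
\[
p^{(\pm)}=C_1e^{\pm ia/2}e_-+C_2e^{\mp ia/2}g_-,\qquad g_{\rm n}^{(\pm)}=C_3e^{\mp ib/2}e_++C_4e^{\pm ib/2}g_+,
\]
with coefficients independent of the sign. Taking Wronskians with $g_-$ and $g_+$ and comparing with \eqref{updown}, we find $C_1=[1]$ and $C_3=[1]$. Moreover,
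\[
2iC_1\widetilde e_-=e^{ia/2}p^{(+)}-e^{-ia/2}p^{(-)},\qquad 2iC_3\widetilde e_+=e^{ib/2}g_{\rm n}^{(-)}-e^{-ib/2}g_{\rm n}^{(+)}.
\]
Inserting \eqref{updown} proves \eqref{em} and \eqref{ep}. Finally, \eqref{DF} follows from $[g_+,g_-]=2s[1]$ and $F=4\cos(b-a)-2\sin a\sin b$.

\subsection{Estimate for $s$ small compared with $\ell$}\label{low}

We show that there is $\delta\in\,]0,\nu[$ such that, for large $\ell$,
\begin{equation}\label{lowest}
\|R_\ell(s)\|_{d+1}\leq Ck^{-2}\qquad\text{for }|s|\leq\delta k .
\end{equation}
It suffices to prove this outside a discrete set of $s$, so we exclude the poles of $e_\pm$ and $R_\ell$.

The function $y(x)=\int_x^\infty V^{1/2}$ is an odd holomorphic function of $e^{-\kappa_+x}$, with positive derivative at $0$. Fix a large $X_1\geq d+1$ and let $y_1=y(X_1)$. The broken line with vertices $y_1,-iy_1,-y_1$ lifts to a path from $X_1$ to $X_1+i\beta_+$. Along it, $\re\int V^{1/2}dx$ has positive derivative and increases by $2y_1$. For small $\delta$, (LG) therefore applies, and $\re\int Q^{1/2}dx$ increases by at least $ky_1$.

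Write $e_+=C_+u_++C_-u_-$, with the integrals in $u_\pm$ starting at $X_1$. By \eqref{jost}, $e_+(x+i\beta_+)=e^{ib}e_+(x)$. Comparing the Cauchy data at the two ends of the path, we get
\[
|C_+|e^{ky_1}\lesssim e^{\beta_+\delta k}(|C_+|+|C_-|).
\]
If $\beta_+\delta<y_1/2$, the ratio $C_+/C_-$ is exponentially small, and so $\re(\overline{e_+}e_+')(X_1)\leq0$. In the same way, $\re(\overline{e_-}e_-')(-X_1)\geq0$.

Let $u=R_\ell(s)\varphi$, with $\varphi$ supported in $[-X_1,X_1]$. Then $u$ is a multiple of $e_\pm$ for $\pm x\geq X_1$, and an integration by parts gives
\[
\int_{-X_1}^{X_1}\big(|u'|^2+(k^2V+W+\re s^2)|u|^2\big)dx\leq\|\varphi\|_{X_1}\|u\|_{X_1}.
\]
Since $V>0$, this implies \eqref{lowest} for $\delta$ small enough.

\subsection{Estimate away from the top of the barrier}\label{away}

In this subsection and the next, $\tau\geq\delta k/2$, $\tau$ is large and $|\mu|\leq\tau/4$. Negative values of $\tau$ are obtained by conjugation.

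We first reduce the problem to a bound on
\[
\Sigma(s)=\frac{\max(2|s|,|v(s)|,|v(-s)|)}{|w(s)|}.
\]
Fix a large $X\geq X_1$ such that $k^2|V|\leq\tau^2/100$ for $|\re x|\geq X$. Formula \eqref{LG} holds on the ray $X+(1+i)\R_+$. At $x=X$, its exponent is imaginary for $\mu=0$ and has a bounded derivative in $s$. We argue similarly at $-X$, and use $g_\pm(x,s)=\overline{e_\pm(x,-\overline s)}$ for real $x$. This gives
\begin{equation}\label{atX}
|u(\pm X)|+|s|^{-1}|u'(\pm X)|=e^{\CO(1+|\mu|)}\qquad\text{for }u=e_\pm,\ g_\pm .
\end{equation}
If $(P_\ell+s^2)u=\varphi$, then
\begin{equation}\label{flux}
2\mu\tau\|u\|_X^2=\im(\overline uu')\Big|_{-X}^X+\im\int_{-X}^X\overline u\varphi\,dx .
\end{equation}
Let $\mu\geq\eta>0$. From \eqref{conn}, \eqref{atX} and \eqref{flux}, we get $\|e_\pm\|_X\leq C_\eta e^{C\mu}(1+\Sigma)|w|/|s|$. If $\varphi$ is supported in $[-X,X]$, then $R_\ell(s)\varphi=w^{-1}e_\pm\int e_\mp\varphi$ for $\pm x\geq X$. A second application of \eqref{flux} yields
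\begin{equation}\label{reduce}
|s|\,\|R_\ell(s)\|_X\leq C_\eta e^{C\mu}\big(1+\Sigma(s)\big).
\end{equation}

\begin{lemma}\label{Lnt}
For each $\varepsilon_1>0$ there are $\varepsilon_2,C>0$ with the following property. If $\tau\geq\max(C,\delta k/2)$, $|\tau-\nu k|\geq\varepsilon_1k/2$ and $0\leq\mu\leq\varepsilon_2\tau$, then $w(s)\neq0$ and $\Sigma(s)\leq e^{C\mu}$.
\end{lemma}

\begin{proof}
We use the line $\gamma(y)=x_0+(1+i\theta)y$, $y\in\R$, as in \cite{HZ}. The number $m=k^2/\tau^2$ stays in a compact set which does not contain $\nu^{-2}$. Put $q(y)=mV(x_0+y)-1$. At $s=i\tau$, uniformly in $y$,
\[
\tau^{-2}\dot\gamma^2Q(\gamma)=q+i\theta\big(2q+myV'(x_0+y)\big)+\CO(\theta^2).
\]
Where $q\leq0$, the two terms in the parenthesis are nonpositive and do not vanish together. Also $q\to-1$ at infinity. By compactness, there is $c>0$ such that the parenthesis is at most $-c$ wherever $q\leq c$. So, for a fixed small $\theta>0$, $\tau^{-2}\dot\gamma^2Q$ stays at a positive distance from $]-\infty,0]$. This remains true for $|s-i\tau|\leq3\varepsilon_2\tau$, if $\varepsilon_2\ll\theta$.

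In this disc, (LG) applies to $e_+$ and $e_-$ on the whole line, and their logarithmic derivatives at $x_0$ are opposite to leading order. Hence $|w|\geq e^{-C\tau}$, and $\Sigma\leq e^{C\tau}$ by Lemma \ref{Lapriori}. Since $\Sigma\leq1$ on $i\R$, we conclude by applying (MP) to $\ln\Sigma$.
\end{proof}

\subsection{Estimate near the top of the barrier}\label{top}

We now work in the disc $|s-i\nu k|\leq\varepsilon_1k$, with $k$ large. The constant $\varepsilon_1$ will be decreased a finite number of times. The plan is to compute $v$, to estimate $w(-s)$ from its values on $i\R$, and to deduce $w(s)$ from \eqref{unit}.

\smallskip\noindent{\it $\bullet$ The function $v$.}
Let $\xi(x)$ be the analytic square root of $\nu^2-V$ which increases on $\R$, and let $S=\int_{x_0}^x\xi$. Near $x_0$, we have $S=\varpi^2$, where $\varpi$ is a holomorphic coordinate, real and increasing on $\R$. Let $x_1$ be a fixed point close to $x_0$ with $\varpi(x_1)\in i\,]0,\infty[$.

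Fix a small $y_*>0$, and then a small $\theta>0$. On the ray $x_0+(1+i\theta)y$, $y\geq y_*$, we have $\im S>0$ and
\[
\frac{d}{dy}\im S=\theta\big(\xi(x_0+y)+y\xi'(x_0+y)\big)+\CO(\theta^2)\geq c>0 .
\]
We join the end of this ray to $x_1$ by the curve in the first quadrant of $\varpi$ whose image by $S$ is a segment. The resulting path from infinity to $x_1$ avoids the zeros of $\xi$, and the derivative of $\im S$ along it is negative and bounded away from $0$. The ray $x_0+(-1+i\theta)y$ and the second quadrant give a similar path from the left, on which $\im S$ increases.

For $s=i\nu k$, we have $Q=-k^2\xi^2$. So, for small $\varepsilon_1$, \eqref{LG} applies to $e_+$ on the first path and to $g_-$ on the second. The two branches of $Q^{1/2}$ are opposite at $x_1$. Computing the Wronskian there, we find
\begin{equation}\label{v}
v(s)=2c_0\,s\,e^{k\Psi(s/k)}\big(1+\CO(k^{-1})\big).
\end{equation}
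Here $|c_0|=1$, and $k\Psi(s/k)$ is the sum of the two exponents in \eqref{LG}. The function $\Psi$ is holomorphic near $i\nu$ and independent of $k$.

For $s=ik\alpha$, with $\alpha$ slightly smaller than $\nu$, we can push the two paths down to the real axis, passing above the two turning points. Between these points, the branch of $Q^{1/2}$ coming from the right is negative and the one coming from the left is positive. Elsewhere they are imaginary. Therefore
\[
\re\Psi(i\alpha)=\int_\R\max(V-\alpha^2,0)^{1/2}dx=\frac\pi\nu(\nu-\alpha)+o(\nu-\alpha).
\]
Since $v(-s)=\overline{v(-\overline s)}$, we can write $v(s)v(-s)=-4s^2e^{2\pi i\zeta(s)}$, where
\[
2\pi i\zeta(s)=k\Psi(s/k)+k\overline{\Psi(-\overline s/k)}+\CO(k^{-1}).
\]
The function $\zeta$ is holomorphic, and it is imaginary on $i\R$. By Taylor's formula and the Cauchy estimates,
\begin{equation}\label{zeta}
\zeta=\frac{s-i\nu k}\nu+\CO\Big(\frac{\<s-i\nu k\>^2}k\Big),\qquad \zeta'=\frac1\nu+\CO\Big(\frac{\<\zeta\>}k\Big),\qquad \re\zeta=\frac\mu\nu\Big(1+\CO\Big(\frac{\<\zeta\>}k\Big)\Big).
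\end{equation}
In particular $\zeta$ is bi-Lipschitz. Identity \eqref{unit} becomes
\begin{equation}\label{ww}
w(s)w(-s)=-4s^2\big(1+e^{2\pi i\zeta}\big).
\end{equation}
By \eqref{wlow}, the resonances in the disc are the points $z_j$ where $\zeta=j+\frac12$, $j\in\N_0$. They are simple, and \eqref{zeta} gives \eqref{zj}.

The harmonic function $\ln|v(s)/v(-s)|$ is $\CO(k)$ and vanishes on $i\R$. So (MP) gives, for $\mu\geq0$,
\begin{equation}\label{vsize}
|v(\pm s)|=2|s|\,|e^{i\pi\zeta}|\,e^{\CO(\mu)}.
\end{equation}

\smallskip\noindent{\it $\bullet$ The function $w(-s)$.}
In the half-disc $\mu\geq0$, consider the harmonic functions
\[
H=\ln\Big|\frac{w(-s)}{2s}\Big|,\qquad H_0=\re\Big(\zeta\ln\frac k{1+\zeta}\Big)-\frac\pi2\im\zeta .
\]
Both are $\CO(k)$; for $H$, this follows from \eqref{wlow} and Lemma \ref{Lapriori}. Since
\[
\im\zeta\,\arg(1+\zeta)=\frac\pi2|\im\zeta|+\CO(1+\re\zeta),
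\]
we obtain from \eqref{zeta}
\[
H_0=\frac\mu\nu\ln\frac k{\<\zeta\>}+\pi\max(0,-\im\zeta)+\CO(1+\mu).
\]
On the diameter, \eqref{ww} gives $H=\frac12\ln(1+e^{-2\pi\im\zeta})=H_0+\CO(1)$. We apply (MP) to $\pm(H-H_0)$ and get
\begin{equation}\label{wsize}
|w(-s)|=|s|\max(1,|e^{i\pi\zeta}|)\big(k/\<\zeta\>\big)^{\mu/\nu}e^{\CO(1+\mu)}.
\end{equation}
Combining \eqref{ww}, \eqref{vsize} and \eqref{wsize} with $\<\zeta\>\gtrsim\<\mu\>$, we find
\[
\Sigma(s)\leq\frac{e^{C(1+\mu)}}{\min(1,\dist(\zeta,\Z+\frac12))}\Big(\frac k{\<\mu\>}\Big)^{\mu/\nu}.
\]
For small $\varepsilon$, the zones of Subsections \ref{low}, \ref{away}, \ref{top} and their conjugates cover the strip $0\leq\mu\leq2\varepsilon\ell$. So there is no other resonance in this strip. The last bound, Lemma \ref{Lnt}, \eqref{reduce} and \eqref{lowest} prove \eqref{Kup}.

\smallskip\noindent{\it $\bullet$ The residues.}
Let $s=z_j$. By \eqref{ww},
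\begin{equation}\label{Az}
\|\chi A_{z_j}\chi\|=\frac{\|\chi e_+\|\,\|\chi e_-\|}{|w'(z_j)|}\asymp k^{-2}|w(-z_j)|\,\|\chi e_+\|\,\|\chi e_-\| .
\end{equation}
By \eqref{conn} and \eqref{vsize}, $e_+/e_-$ is a constant of modulus $e^{\CO(\mu)}$. Fix a compact interval $I\subset\{\chi\neq0\}\setminus\{x_0\}$, say to the right of $x_0$. For small $\varepsilon_1$, we have $\re Q\leq-ck^2$ and $|\im Q|\leq C\mu k$ on $[\min I,X]$. There, the logarithmic derivative of $|e_+'|^2-\re Q\,|e_+|^2$ is $\CO(1+\mu)$. So \eqref{atX} gives $|e_+|+k^{-1}|e_+'|\geq e^{-C(1+\mu)}$ on $I$. The equation and interpolation give $\|e_+'\|_{L^2(I)}\lesssim k\|e_+\|_{L^2(I)}$. Hence $\|\chi e_\pm\|\geq e^{-C(1+\mu)}$, and \eqref{reslow} follows from \eqref{Az} and \eqref{wsize}. Part {\it ii)} of Theorem \ref{TR} is proved.

\subsection{Estimate for damping rates at least of order $\ell$}

Let $\mu\geq\max(1,\varepsilon\ell/2)$. If $C_0$ is large, Lemma \ref{Lnt} and \eqref{reduce} give $|s|\,\|R_\ell(s)\|_{d+1}\leq e^{C\mu}$ for $\mu\leq\re s\leq2\mu$ and $|s|\geq C_0\mu$.

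For $|s|\leq C_0\mu$, we use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}. It states that, if $G$ is entire, $G(0)=1$ and $0<\eta<1$, then
\[
\ln|G(z)|\geq-C_\eta\ln\max_{|z'|=2eL}|G(z')|
\]
for $|z|\leq L$, outside discs whose radii add up to at most $\eta L$. The entire function $sD(s)$ is bounded by $e^{C(1+\ell+|s|)}$. By \eqref{wlow}, its modulus at $s=i$ is bounded from below uniformly in $\ell$. We apply the theorem centered at $i$, with $L=(C_0+1)\mu$ and $\eta L=\mu/4$. Some line $\re s=\mu'\in[\mu,2\mu]$ avoids the exceptional discs. On this line, $|sD(s)|\geq e^{-C\mu}$ for $|s|\leq C_0\mu$. Now \eqref{green} and Lemma \ref{Lapriori} give part {\it iii)} of Theorem \ref{TR}.

\section{Proof of the main theorems}\label{S3}

\subsection{From the resolvent to the propagator}

We shift the contour in the inverse Laplace transform, as in \cite{BH}. On the new line we use Plancherel's formula, which avoids any further loss in $\ell$.

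\begin{lemma}\label{Lprop}
Let $0<\eta\leq1$. For all $\ell\geq0$, $\mu>0$ and $t\geq0$,
\[
\|E_{\ell,\mu}(t)\|\leq C_\eta\big(1+K_\ell(\mu,d+\eta)\big)e^{-\mu(t-2\eta)}.
\]
\end{lemma}

\begin{proof}
Put $X=d+\eta$ and assume that $K=K_\ell(\mu,X)$ is finite. Let $u=\Pi_\ell u$ have norm $1$, and let $\phi$ be the solution with data $\chi u$. Take $\psi\in C^\infty(\R)$ equal to $0$ for $t\leq0$ and to $1$ for $t\geq\eta$. By finite speed of propagation,
\[
\varphi=(\partial_t^2+P_\ell)(\psi\phi)=2\psi'\partial_t\phi+\psi''\phi
\]
is supported in $[0,\eta]\times[-X,X]$, and $\|\varphi\|_{L^2}\leq C_\eta$. Let $\widehat\varphi(s)=\int e^{st}\varphi\,dt$. For $\re s<0$, the transform of $\psi\phi$ is $R_\ell(s)\widehat\varphi(s)$. It differs by an entire function from $\int_0^\infty e^{st}\phi\,dt=R_\ell(s)\chi(u_1-su_0)$, where $u=(u_0,u_1)$. So these two functions have the same polar parts.

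By \eqref{g} and Theorem \ref{TR} {\it i)}, $\|R_\ell(s)\|_X=\CO(|s|^{-1})$ as $|\tau|\to\infty$ in $-1\leq\re s\leq\mu$, for fixed $\ell$. We can therefore move the line of integration from $\re s=-1$ to $\re s=\mu$. On $\R\times[-X,X]$, this gives $\psi\phi=\phi_1+\phi_2$, where
\[
\phi_1=-\sum_{\re z<\mu}\res_{s=z}e^{-st}R_\ell(s)\widehat\varphi(s),\qquad \phi_2=\frac1{2\pi i}\int_{\re s=\mu}e^{-st}R_\ell(s)\widehat\varphi(s)\,ds .
\]
By Plancherel's formula,
\[
\big\|e^{\mu t}(\<\ell\>\phi_2,\partial_t\phi_2)\big\|_{L^2(\R\times[-X,X])}\leq C_\eta Ke^{\mu\eta}.
\]
The function $\phi_3=\phi-\phi_1=\phi_2+(1-\psi)\phi$ solves the homogeneous equation, and $E_{\ell,\mu}(t)u=\chi(\phi_3,\partial_t\phi_3)$. On $[t-\eta,t]\times[-X,X]$, the $L^2$ norm of $(\<\ell\>\phi_3,\partial_t\phi_3)$ is at most $C_\eta(1+K)e^{-\mu(t-2\eta)}$, since $(1-\psi)\phi$ contributes only for $t\leq2\eta$.

Multiplying the equation by $\overline{\phi_3}$ and by the square of a cut-off, we get the same bound for $\partial_x\phi_3$ on $[t-\frac\eta2,t-\frac\eta4]\times[-d-\frac\eta2,d+\frac\eta2]$. The energy inequality in the domain of dependence of $\{t\}\times[-d,d]$ is uniform in $\ell$, and it completes the proof.
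\end{proof}

Note also that, at a simple pole $z$ and for data in the range of $\Pi_\ell$,
\begin{equation}\label{simple}
Z_{\ell,z}(t)\binom{u_0}{u_1}=-e^{-zt}\binom1{-z}\chi A_z\chi(u_1-zu_0).
\end{equation}

\subsection{The time of convergence}

We prove Theorem \ref{T1} $(i)$. There is $\tau_0$ such that $|F|\gtrsim e^{\beta|\tau|}$ for $|\tau|\geq\tau_0$. The real translates of $F$ belong to the compact family of nonzero entire functions
\[
\cos(b+a+\theta_1)+3\cos(b-a+\theta_2),\qquad\theta_1,\theta_2\in\R/2\pi\Z .
\]
By Hurwitz's theorem, the number of zeros of $F$ in $n-1\leq\re s\leq n+1$ is bounded, and $|F|\gtrsim e^{\beta|\tau|}$ at any fixed distance from the zeros. We can thus choose $\mu_n\in[n,n+\frac12]$ such that
\begin{equation}\label{Flow}
|F(s)|\geq ce^{\beta|\tau|}\qquad\text{if }\re s=\mu_n\text{ or }|\tau|\geq\tau_0,
\end{equation}
with $c>0$ independent of $n$.

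Fix $\ell$. For $\re s\geq0$ and $|s|$ large, \eqref{DF} shows that $D$ satisfies \eqref{Flow} with $c/2$. From \eqref{em}, \eqref{ep} and \eqref{g},
\begin{equation}\label{eup}
|\widetilde e_\pm|+|s|^{-1}|\widetilde e_\pm{}'|\lesssim e^{\beta_\pm|\tau|}e^{|x|\re s}.
\end{equation}
So $K_\ell(\mu_n,d+\eta)\lesssim e^{2(d+\eta)\mu_n}$ for large $n$, and Lemma \ref{Lprop} gives
\[
\|E_{\ell,\mu_n}(t)\|\leq C_{\ell,\eta}\,e^{-\mu_n(t-T_\chi-4\eta)} .
\]
Since $\eta$ is arbitrary, this proves the upper bound in \eqref{rate}. It also shows that $\sum_nB_{\ell,n}(t)=\chi U(t)\chi\Pi_\ell$ for $t>T_\chi$. Summing over $\ell$ gives \eqref{full}.

We turn to the lower bound. Let $0<\eta<d$. Choose two disjoint compact intervals $I,I'\subset\{\chi\neq0\}$, with $I'$ to the left of $I$, both in $\{x>d-\eta\}$ or both in $\{x<-d+\eta\}$. Put $N=\sin b$ in the first case and $N=2\cos(b-a)\sin a$ in the second. Let $\Omega_n=[\mu_{n-1},\mu_n]+i[-\tau_0,\tau_0]$. By Theorem \ref{TR} {\it i)}, for $(x,x')\in I\times I'$ and $s\in\partial\Omega_n$,
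\begin{equation}\label{lead}
sR_\ell(s;x,x')=e^{s(|x|+|x'|)}\Big(\frac{N(s)}{F(s)}+o(1)\Big),\qquad n\to\infty .
\end{equation}
The function $N/F$ is odd, and it is $\CO(e^{-\beta_-|\tau|})$ on the set in \eqref{Flow}. If it were entire, it would be bounded, hence zero. So it has a pole $z_*$.

By Dirichlet's theorem, there are real numbers $m_p\to+\infty$ such that $\beta_\pm m_p\to0$ modulo $2\pi$. Choose $n_p$ with $m_p+z_*\in\Omega_{n_p}$. Along a subsequence, $\Omega_{n_p}-m_p$ converges to a rectangle $\Omega$. It contains $z_*$, and $F$ does not vanish on its boundary. The upper right entry of $B_{\ell,n_p}(t)$ has the kernel
\[
-\frac{\chi(x)\chi(x')}{2\pi i}\oint_{\partial\Omega_{n_p}}e^{-st}R_\ell(s;x,x')\,ds .
\]
With $y=|x|+|x'|-t$, \eqref{lead} shows that this equals, uniformly on $I\times I'$,
\[
-\chi(x)\chi(x')\frac{e^{m_py}}{m_p}\Big(\sum_{z\in\Omega}\res_{s=z}e^{sy}\frac{N(s)}{F(s)}+o(1)\Big).
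\]
The sum is a nonzero exponential polynomial in $y$. After shrinking $I$ and $I'$, it stays close to a nonzero constant. Testing on the characteristic functions of $I$ and $I'$, we get $\|B_{\ell,n_p}(t)\|\gtrsim m_p^{-1}e^{m_p(T_\chi-2\eta-t)}$. As $n_p=m_p+\CO(1)$, this proves \eqref{rate}.

\subsection{Removing the brackets}

We prove Theorem \ref{T1} $(ii)$ and $(iii)$. It is enough to consider a fixed $\ell$. Let $\rho=(\beta_+-\beta_-)/\beta$ and $q=r_+/r_-$. From $r_{\rm n}=-r_--r_+$, one computes
\[
\rho=\frac{q^2-1}{q^2+4q+1},\qquad 9\Lambda M^2=\frac{27}4\,\frac{q^2(1+q)^2}{(1+q+q^2)^3}.
\]
So $9\Lambda M^2\mapsto\rho$ is a decreasing analytic diffeomorphism of $]0,1[$. It sends $\frac12$ to $\frac13$, which corresponds to $q=1+\sqrt3$. By scaling, we may assume $\beta=1$. Then $\rho$ is the only parameter, and $F(s)=\cos s+3\cos\rho s$.

At a large simple zero $z$ of $D$, \eqref{green}, \eqref{simple} and \eqref{eup} give
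\[
\|Z_{\ell,z}(t)\|\lesssim\frac{|z|}{|D'(z)|}\,e^{-(t-T_\chi)\re z}.
\]
By Rouch\'e's theorem, $D$ has a bounded number of zeros in $\Omega_n$. So $(ii)$ will follow if
\begin{equation}\label{sep}
|D'(z)|\gtrsim|z|^{-2}\qquad\text{at all zeros of $D$ with $\re z$ large.}
\end{equation}

\smallskip\noindent{\it $\bullet$ A limit in two variables.}
For integers $n,m$, with $m/n$ in a compact subset of $]0,1[$, put
\[
D_{n,m}(z,y)=D\Big(2\pi n+z;\ \rho=\frac mn+\frac y{2\pi n}\Big),\qquad \Phi_\rho(z,y)=\cos z+3\cos(\rho z+y).
\]
By \eqref{DF}, $D_{n,m}-\Phi_{m/n}\to0$ as $n\to\infty$, locally uniformly on $\C\times\R$ and uniformly in $m$. For bounded $z$, the function $\rho\mapsto D(2\pi n+z;\rho)$ is bounded on compact real intervals. By Lemma \ref{Lapriori}, it is $\CO(e^{Cn})$ in a fixed complex neighborhood of such an interval. So (MP) shows that it is bounded for $\im\rho=\CO(1/n)$. By Vitali's theorem, the convergence is locally uniform on $\C^2$, together with all derivatives.

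Let $y$ be real, let $z$ be a multiple zero of $\Phi_\rho(\cdot,y)$, and put $\psi=\rho z+y$. Then
\begin{equation}\label{double}
\cos z=-3\cos\psi,\qquad\sin z=-3\rho\sin\psi,\qquad\text{whence}\quad\cos^2\psi=\frac{1-9\rho^2}{9(1-\rho^2)}.
\end{equation}

\smallskip\noindent{\it $\bullet$ The case $\rho>\frac13$.}
Here $\cos\psi$ and $\cos z$ are nonzero and purely imaginary. So $\re z,\re\psi\in\frac\pi2+\pi\Z$ and $\im z\neq0$. The relation $\cot\psi=\rho\cot z$ then reads $\tanh(\rho\im z)=\rho\tanh(\im z)$. This contradicts the strict concavity of $\tanh$ on $\R_+$. Hence there is no multiple zero. By compactness, $|D'|$ is bounded from below at the large zeros of $D$, and \eqref{sep} holds.

\smallskip\noindent{\it $\bullet$ Almost every $\rho<\frac13$.}
Now \eqref{double} has solutions, all of them real. At each of them $\sin\psi\cos\psi\neq0$, and
\begin{equation}\label{fold}
\partial_y\Phi_\rho=-3\sin\psi\neq0,\qquad\partial_z^2\Phi_\rho=3(1-\rho^2)\cos\psi\neq0 .
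\end{equation}
So the zeros of the map $(\Phi_\rho,\partial_z\Phi_\rho)$ are nondegenerate, uniformly for $\rho$ near a compact interval $J\subset\,]0,\frac13[$. By the inverse function theorem, for large $n$ the set
\[
\big\{(z,y);\ 0\leq\re z\leq2\pi,\ |\im z|\leq\tau_0,\ 0\leq y\leq2\pi,\ |D_{n,m}|+|\partial_zD_{n,m}|\leq n^{-2}\big\}
\]
is covered by $\CO(1)$ balls of radius $\CO(n^{-2})$. There are $\CO(n)$ values of $m$, and $d\rho=dy/2\pi n$. Therefore the set of $\rho\in J$ for which $D$ has a zero with $2\pi n\leq\re z\leq2\pi(n+1)$ and $|D'(z)|\leq n^{-2}$ has measure $\CO(n^{-2})$. The Borel--Cantelli lemma gives \eqref{sep} for almost every $\rho$. This proves $(ii)$.

\smallskip\noindent{\it $\bullet$ Generic $\rho<\frac13$.}
Let $I$ be a compact interval with distinct rational endpoints, and let $p\in\N$. Denote by ${\mathcal U}_{\ell,I,p}$ the set of $\rho\in\,]0,\frac13[$ for which $D$ has a simple zero $z$ such that
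\[
\re z>p,\qquad\|1_IA_z1_I\|>e^{p\re z}.
\]
This set is open. To see that it is dense, fix $\rho_0$ and a solution $(z_*,y_*)$ of \eqref{double} for $\rho_0$. By \eqref{fold}, for $y$ in a small interval around $y_*$, $\Phi_{\rho_0}(\cdot,y)$ has exactly two zeros in a small disc centered at $z_*$. They are real and distinct at one end of the interval, and nonreal at the other. The same is true for $D_{n,m}$, which is real for real arguments, when $n$ is large and $|m/n-\rho_0|\leq1/n$.

The square of the difference of these two zeros is real and continuous in $y$, and it changes sign. Let $y$ tend to the first point where it vanishes. Then the zeros are simple, and $D'$ tends to $0$ at them. On the other hand, neither of the solutions $\widetilde e_\pm$ is identically zero in the limit. This follows from \eqref{em} and \eqref{ep}, because $\cos(b-a)$ is close to $\cos\psi\neq0$. By \eqref{green}, $\|1_IA_z1_I\|\to\infty$, while $z$ stays bounded. So ${\mathcal U}_{\ell,I,p}$ contains points at distance $\CO(1/n)$ from $\rho_0$.

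By Baire's theorem, the intersection of all the ${\mathcal U}_{\ell,I,p}$ is a dense $G_\delta$. For $\rho$ in this set, choose $I\subset\{\chi\neq0\}$. By \eqref{simple}, for every $p$ there is a resonance with $\re z>p$ and $\|Z_{\ell,z}(t)\|\gtrsim e^{(p-t)\re z}$. This proves $(iii)$.

\subsection{Uniformity in the angular momentum}

It remains to prove Theorem \ref{T2}. Let $z=z_j$ be as in Theorem \ref{TR} {\it ii)}. The map $(u_0,u_1)\mapsto\overline zu_0+u_1$ is uniformly bounded from $\Pi_\ell\CE$ to $L^2$. By \eqref{simple}, it vanishes on the range of $Z_{\ell,\overline z}(t)$. On the range of $Z_{\ell,z}(t)$, it multiplies the first component by $\overline z-z$, whose modulus is of order $\ell$. So \eqref{reslow} implies
\begin{equation}\label{Zlow}
\min\big(\|Z_{\ell,z}(t)\|,\ \|Z_{\ell,z}(t)+Z_{\ell,\overline z}(t)\|\big)\geq e^{-C\<j\>}\Big(\frac{\ell e^{-\nu t}}{\<j\>}\Big)^{\re z/\nu}.
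\end{equation}

We begin with $(i)$. For large $\ell$, \eqref{zj} shows that \eqref{Kup} applies with a fixed $\eta$. For each of the remaining $\ell$, $K_\ell(\mu,d+1)$ is finite by Theorem \ref{TR} {\it i)}. Lemma \ref{Lprop} gives
\begin{equation}\label{Eup}
\|E_{\ell,\mu}(t)\|\lesssim\big(\<\ell\>e^{-\nu t}\big)^{\mu/\nu},
\end{equation}
and \eqref{loss} follows by orthogonality.

For the optimality, let $j\geq0$ be the least integer such that $\nu(j+\frac12)>\mu$. For large $\ell$,
\[
E_{\ell,\mu}=Z_{\ell,z_j}+Z_{\ell,\overline{z_j}}+E_{\ell,\nu(j+1)},
\]
and \eqref{Eup} holds at depth $\nu(j+1)$. Choose $t$ such that $\ell e^{-\nu t}=\theta$, with $\theta\in\,]0,1[$ fixed. By \eqref{Zlow}, $\|E_{\ell,\mu}(t)\|\geq c\theta^{j+3/4}-C\theta^{j+1}$ for large $\ell$. This is a positive constant if $\theta$ is small. Since $e^{\mu t}=(\ell/\theta)^{\mu/\nu}$, part $(i)$ is proved.

For $(ii)$, let $\mu\geq1$. If $2\mu\leq\varepsilon\ell$, \eqref{zj} allows us to choose $\mu'\in[\mu,2\mu]$ at distance at least $\min(1,\nu)/8$ from all the $\re z_j$. Otherwise, we take the $\mu'$ of Theorem \ref{TR} {\it iii)}. We set $\mu(\ell)=\mu'$. In both cases, Lemma \ref{Lprop} gives
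\[
\|E_{\ell,\mu'}(t)\|\leq(1+\ell/\mu')^{\mu'/\nu}e^{-\mu'(t-C)}.
\]
Now $1+\ell/\mu'\leq(1+\frac1{\sigma\nu})e^{\sigma\nu\ell/\mu'}$ and $\ell\leq k$. After increasing $C$, we get
\[
e^{-\sigma k}\|E_{\ell,\mu'}(t)\|\leq e^{-\mu'(t-t_\sigma-C)},
\]
and \eqref{ana} follows by orthogonality.

Finally, we prove $(iii)$. If the constant $C$ of the theorem is large, the condition $t_\sigma\geq C$ forces $\sigma$ to be small. Let $\mu$ be large and let $\ell$ be the integer part of $\mu/\sigma$, so that $2\mu\leq\varepsilon\ell$. The partial sum
\[
Y(t)=\sum_{\re z'<\mu(\ell)}Z_{\ell,z'}(t)
\]
consists of the terms of $z_j$ and $\overline{z_j}$ for $j<n$, where $n\asymp\mu$. We isolate the term of $z=z_{n-1}$ by finite differences in time.

Since $\im z/n$ is large, there is $h\in[\frac1{4n},\frac1{2n}]$ with $|\sin(h\im z)|=1$. Consider the polynomial
\[
G(y)=\prod_{z'\neq z}(y-e^{-hz'})=\sum_{m=0}^{2n-1}G_my^m,
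\]
where the product is over the other resonances in $Y$. We have $\sum|G_m|\leq4^n$. By \eqref{zj},
\[
|G(e^{-hz})|\geq c\prod_{m=1}^{n-1}(cm/n)^2\geq e^{-C_1n}.
\]
Moreover $\sum_mG_mY(t+mh)=G(e^{-hz})Z_{\ell,z}(t)$. We now use \eqref{Zlow}, together with $\sigma k\leq\mu+1$ and $\mu/2\leq\re z\leq2\mu$. This gives
\[
e^{-\sigma k}\sup_{t\leq t'\leq t+1}\|Y(t')\|\geq e^{(t_\sigma-C_2-t)\re z},
\]
with $C_2$ independent of $\sigma$, $\mu$ and $t$. If $C>C_2$, the right hand side tends to infinity with $\mu$. By conservation of energy, $\chi U(t')\chi\Pi_\ell$ is bounded uniformly in $t'$ and $\ell\geq1$. As $E_{\ell,\mu(\ell)}=\chi U\chi\Pi_\ell-Y$, the proof of Theorem \ref{T2} is complete. \qed

\end{document}
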